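# The critical dimension for explosive percolation in geometric Achlioptas processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the geometric Achlioptas process of Müller and Spöhel, a player builds a random geometric graph by keeping one of two random points in each round. In the plane he can postpone the giant component by a polynomial factor. In the classical Achlioptas process he gains only a constant factor and, by a theorem of Riordan and Warnke, the giant always grows continuously.

We locate the boundary between these two behaviours. On the sphere $S^d$, with neighbourhoods of measure $1/n$, it lies at $d=(2+o(1))\ln n/\ln\ln n$. Below this dimension, two choices suffice to delay the giant by an unbounded factor and then make it appear abruptly. Above it, no strategy with a bounded number of choices can do either.

We also extend the Riordan–Warnke theorem for Achlioptas processes from the complete graph to all expanders, sparse or dense. The main tool holds in every space: whatever the player does, a short random walk rarely leads from one large component to another.

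## 1. Introduction

A random geometric graph is formed by placing random points in a space and joining those that are close [12, 17]. Once the average degree passes a constant, a component holding a positive fraction of the vertices appears.

Müller and Spöhel [16] asked what changes when a player selects each point from two random candidates. In the unit square, they showed, he can hold off this giant component until the average degree is a power of the number of points.

The original Achlioptas process, in which the player selects one of two random edges of a complete graph, behaves very differently. There he gains only a constant factor. Moreover, Riordan and Warnke [19, 20] proved that he cannot make the giant appear abruptly: there is no *explosive percolation*. This paper asks which spaces behave in the first way and which in the second.

### 1.1. Our results

A *space* is a probability space $(\Omega,\mu)$ with a measurable, symmetric and reflexive adjacency relation. Let $B(x)$ be the set of points adjacent to $x$. We consider sequences of spaces, with $n\to\infty$, such that for some constant $b>0$,
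$$b/n\le \mu(B(x))\le 1/n\qquad\text{for all }x\in\Omega .$$

Fix an integer $m\ge1$. In each round the player is offered $m$ independent points with law $\mu$ and keeps one. His choice may depend on everything seen so far, and may be random. The graph $G_t$ has the first $t$ kept points as its vertices, with adjacent points joined. Thus $t/n$ plays the role of the average degree. Let $L(t)$ be the order of the largest component of $G_t$, and $N_{\ge K}(t)$ the number of vertices in components of order at least $K$.

We call a sequence of spaces *tame* if, for every $m$ and $\delta>0$, there are $K,T,\varepsilon>0$ such that under every strategy, with high probability (w.h.p.):

* **(a)** $L(t)\ge(1-\delta)t$ for all $t\ge Tn$;
* **(b)** $N_{\ge K}(t)\le L(t)+\delta(t+n)$ for all $t$;
* **(c)** $L(t')-L(t)\le\delta(t+n)$ whenever $t\le t'\le t+\varepsilon(t+n)$.

So on a tame space the giant arrives at bounded degree, is unique, and never jumps.

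Our first result concerns the unit sphere $S^d\subset\mathbb R^{d+1}$, where $d=d(n)\ge2$. Two points are adjacent if their angular distance is at most $r$, and $r$ is chosen so that $\mu(B(x))=1/n$.

**Theorem 1.** *Fix $0<\varepsilon<1$.*

*(i) If $d\le(2-\varepsilon)\ln n/\ln\ln n$, there are a two-choice strategy and times $t_1,t_2$ with $t_1/n\to\infty$ and $t_2=(1+o(1))t_1$ such that w.h.p.*
$$L(t_1)=o(n)\qquad\text{and}\qquad L(t_2)=(1-o(1))t_2 .$$

*(ii) If $d\ge(2+\varepsilon)\ln n/\ln\ln n$, then $S^d$ is tame.*

Just below the critical dimension, the explosion can also be set off at bounded degree.

**Theorem 2.** *Suppose that $(1+\varepsilon)\ln n/\ln\ln n\le d\le(2-\varepsilon)\ln n/\ln\ln n$. For every $\delta>0$ there are a constant $T$ and a two-choice strategy such that w.h.p. $L(Tn)=o(n)$ and $L(Tn+o(n))\ge(1-\delta)Tn$.*

*General spaces.* Write $\langle f,g\rangle=\int fg\,d\mu$ and
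$$Af(x)=n\int_{B(x)}f\,d\mu,\qquad Q(X,Y)=\langle 1_X,A1_Y\rangle .$$
The operator $A$ is symmetric, and $b\le A1\le 1$. It describes one step of a random walk on $\Omega$. A sequence of spaces has *no bottleneck* if for every $\delta>0$ there is $\phi>0$ such that, for large $n$, we have $Q(X,X^c)\ge\phi$ whenever $\delta\le\mu(X)\le1-\delta$.

**Theorem 3.** *Every sequence of spaces with no bottleneck is tame.*

Some such hypothesis is needed, since a space with a bottleneck can be disconnected by deleting a vanishing fraction of its adjacent pairs. It is not necessary, however. For $d=o(\ln n)$ the equator is a bottleneck, so part (ii) of Theorem 1 goes beyond Theorem 3.

Taking $\Omega$ to be the edge set of a graph gives the following.

**Corollary 4.** *Consider graphs $\Gamma$ on $v\to\infty$ vertices, with minimum degree $D$ and maximum degree $O(D)$. Suppose that for each fixed $\delta>0$, every vertex set of size between $\delta v$ and $(1-\delta)v$ is left by $\Omega(Dv)$ edges. Start with the empty graph on $V(\Gamma)$, and in each round let the player add one of $m$ independent uniform edges of $\Gamma$.*

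*For all $T,\delta>0$ there are $K,\varepsilon>0$ such that, under every strategy, w.h.p. the following hold throughout the first $Tv$ rounds. At most $\delta v$ vertices lie in components of order at least $K$ other than the largest, and the largest component gains at most $\delta v$ vertices in any $\varepsilon v$ consecutive rounds.*

For complete graphs this is due to Riordan and Warnke. The corollary also rules out explosive percolation, for the product rule and every other rule, on bounded-degree expanders such as random regular graphs.

All the continuity statements rest on one estimate, which needs no geometric hypothesis. The *footprint* of a vertex set $S$ is $B(S)=\bigcup_{x\in S}B(x)$, and $u_S$ denotes its indicator.

**Theorem 5.** *For all $m,T,\varepsilon>0$ and every integer $h\ge0$ there is $K$ such that, in every sequence of spaces and under every strategy, w.h.p. the following holds for all $t\le Tn$. If $S,S'$ are disjoint unions of components of $G_t$ of order at least $K$, then*
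$$\langle u_S,A^hu_{S'}\rangle\le\varepsilon .$$

### 1.2. Background and related work

*The Achlioptas process.* Bohman and Frieze [7] showed that two choices delay the giant component of the random graph process by a constant factor. No more is possible [8]. Simulations of the product rule then suggested a discontinuous transition [1], which Riordan and Warnke disproved.

Their proof uses the fact that a positive fraction of vertices in components of order $K$ is forced to merge within $O(n/K)$ rounds. This has no direct analogue on a sparse host, where two linear sets need not be joined by any edge. Lattices and other networks have been studied numerically; see for instance [10, 18, 22].

*Geometry and choice.* In our normalization, Müller and Spöhel [16] proved that in the unit square the optimal online delay is of order $n^{3/2}/\log\log n$ rounds. Ignasiak and Lichev [13] studied connectivity and Hamiltonicity with choices in fixed dimension. Without choices, sparse spherical graphs of large polylogarithmic dimension are indistinguishable from Erdős–Rényi graphs [14].

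*Percolation on expanders.* For independent percolation, uniqueness of the giant on bounded-degree expanders is due to Alon, Benjamini and Stacey [5]. Large-set expanders are treated in [4]. Theorem 5 is similar in spirit to the two-arm estimate of Aizenman, Kesten and Newman [2]. These arguments rely on independence, which an adaptive player destroys. We know of no earlier continuity theorem for all strategies on sparse hosts or in growing dimension.

### 1.3. About the proofs

*Lower bound proofs.* As in [16], the player defends a barrier. In high dimension a typical edge changes a given coordinate by only $r/\sqrt d$, and we measure height in this unit. A single edge spans height $s$ with probability about $e^{-s^2/2}$.

The player must also prevent two paths of span $s/2$ from being linked. If each occurs with probability $e^{-I(s/2)}$, a linking location has probability about $e^{-2I(s/2)}$. Being forced to play there squares this. So $I(s)\approx4I(s/2)$, which exactly matches the Gaussian tail. A barrier of height about $\sqrt{\ln n}$ therefore suffices, and it occupies measure about $r\sqrt{\ln n}$. This is small below the critical dimension. The rigorous version combines layered induction [6] with a witness-tree count, as used in load balancing [21].

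*Upper bound proofs.* We take two ideas from [20]: components of order $k$ have a fair chance of surviving $n/k$ rounds unchanged, and only boundedly many scales can carry much mass. We use them to find an $s$ such that, $sn$ rounds ago, the large components of today were mostly made of pieces much larger than $1/s$.

There are few unions of such pieces, so a sprinkling argument in the style of [3] applies to all of them at once. It does not join two components that are $h$ steps apart. It does force them to be $h-1$ steps apart, and we repeat this at a new, much finer scale.

## 2. Preliminaries

We ignore rounding. We use the Efron–Stein inequality and standard Chernoff bounds [9], including the following form.

**Lemma 6.** *If $\xi_1,\dots,\xi_k\in[0,1]$ each have conditional mean at least $q$ given the past, then $\mathbb P(\sum\xi_i\le kq/2)\le e^{-kq/8}$.*

Let $V(\theta)$ be the measure of a cap of radius $\theta$ in $S^d$. Then $V'(\theta)=c_d\sin^{d-1}\theta$, where $\sqrt d/4\le c_d\le\sqrt d$. A coordinate of a uniform point of $S^d$ has density at most $\sqrt d$.

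A uniform point of $B(x)$ can be written as $x\cos\theta+u\sin\theta$. Here $\theta\le r$, and $u$ is an independent uniform unit vector in $x^\perp$. For $|e|\le1$ we have $\mathbb P(\sqrt d\,|u\cdot e|\ge s)\le2e^{-s^2/2}$.

**Lemma 7.** *For $0<\theta'<\theta\le\pi/2$,*
$$\frac{\cos\theta}{\cos\theta'}\Big(\frac{\sin\theta'}{\sin\theta}\Big)^d\le\frac{V(\theta')}{V(\theta)}\le\Big(\frac{\sin\theta'}{\sin\theta}\Big)^d. \tag{2.1}$$
*Moreover, $V'\ge\frac12\sqrt d\,\min(V,1-V)$ on $[0,\pi]$, and $n^{-1/d}\le r\le4n^{-1/d}$.*

*Proof.* For $\theta\le\pi/2$,
$$V(\theta)=c_d\sin^d\theta\int_0^1z^{d-1}(1-z^2\sin^2\theta)^{-1/2}\,dz .$$
The integral increases with $\theta$, while its product with $\cos\theta$ decreases. This gives (2.1). It also gives $(c_d/d)\sin^d\theta\le V(\theta)\le\frac12\sin^d\theta$, from which the other claims follow. ∎

The spherical isoperimetric inequality [11] says that if $\mu(X)=V(\theta)$, then the $\rho$-neighbourhood $X_\rho$ has measure at least $V(\theta+\rho)$. By Lemma 7, this implies
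$$\ln\frac{\mu(X_\rho)}{1-\mu(X_\rho)}\ge\ln\frac{\mu(X)}{1-\mu(X)}+\frac{\rho\sqrt d}2. \tag{2.2}$$

## 3. Lower bound proofs

Throughout this section, $2\le d\le(2-\varepsilon)\ln n/\ln\ln n$. Put
$$p=2-\varepsilon/2,\qquad\kappa=1-(2-\varepsilon)/p>0,\qquad H=\lceil(2\ln n)^{1/p}\rceil .$$
Lemma 7 gives $1/r\ge\frac14(\ln n)^{1/(2-\varepsilon)}$. Hence $\sqrt d\le H=O(r^{\kappa-1})$, and in particular $r\sqrt d\to0$. Put also
$$M=r^{\kappa/2-1},\qquad\beta=3H/M=O(r^{\kappa/2}),\qquad\lambda=r^{-\kappa/4},\qquad t_1=\lambda n .$$
Then $\lambda\to\infty$, $\lambda\beta\to0$ and $t_1\le n^2$.

### 3.1. Defending a barrier

The *height* of $x$ is $\operatorname{ht}(x)=\sqrt d\,x^{(1)}/r$, where $x^{(1)}$ is the first coordinate. Adjacent points differ in height by at most $\sqrt d\le H$.

If $y=x\cos\theta+u\sin\theta$ is uniform in $B(x)$, then $|\operatorname{ht}(y)-\operatorname{ht}(x)|\le1+\sqrt d\,|u^{(1)}|$. As $p<2$, for every constant $C_1$ there is therefore a constant $C_2$ with
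$$\int_{B(x)}\exp\big(C_1(1+|\operatorname{ht}(y)-\operatorname{ht}(x)|^p)\big)\,d\mu(y)\le C_2/n\qquad\text{for all }x. \tag{3.1}$$

The *barrier* is
$$W=\{x:\operatorname{ht}(x)\in a+M\mathbb Z+[0,3H]\}.$$
By averaging, we can choose $a$ so that $\mu(W)\le\beta$.

The *span* of a path is the absolute difference between the heights of its ends. Let $F_t$ be the subgraph of $G_t$ induced by the points in $W$. For $x\in W$, let $R_t(x)$ be the integer part of the largest span of a path through $x$ in $F_t+x$. In round $t+1$ the player acts as follows.

* If an offered point lies outside $W$, he keeps such a point.
* Otherwise, he keeps a point with the smaller value of $R_t$.

The next lemma bounds the total cost of assembling a path, whatever the order in which its vertices arrive.

**Lemma 8.** *There are $\alpha>1$ and $C_1$, depending only on $p$, with the following property. Let $z_{-k},\dots,z_l$ be reals, and let the indices arrive in any order with $0$ last. For $i\ne0$, let $[j,j']$ be the maximal interval containing $i$ in which $i$ arrives last, and put $D_i=|z_{j'}-z_j|$. Then*
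$$\sum_{i\ne0}\lfloor D_i\rfloor^p\ge\alpha|z_l-z_{-k}|^p-C_1\sum_{i=-k+1}^l\big(1+|z_i-z_{i-1}|^p\big).$$

*Proof.* Fix $\gamma$ with $2^{p-1}<\gamma<2$, and let $\alpha=2/\gamma\in(1,2)$. There is $C_0$ such that for all $x,x',c,c'\ge0$,
$$(x+x'+c+c')^p\le\gamma(x^p+x'^p)+C_0(c^p+c'^p),\qquad(2-\alpha)x^p\le\lfloor x\rfloor^p+C_0 .$$

For an interval $I$ of indices, let $D(I)$ be the absolute difference between its end values, with $D(\emptyset)=0$. Removing the last-arriving index of $I$ leaves two intervals $I_1,I_2$. Let $c,c'$ be the lengths of the steps of $I$ at that index, taken as zero if absent. Then
$$\alpha D(I)^p\le2D(I_1)^p+2D(I_2)^p+2C_0(c^p+c'^p).$$
For each nonempty $I_j$ we also have
$$2D(I_j)^p\le\lfloor D(I_j)\rfloor^p+C_0+\alpha D(I_j)^p .$$

Start with $I=[-k,l]$ and apply these two inequalities recursively. Every $D_i$ and every step occurs exactly once. The lemma follows with $C_1=2C_0$. ∎

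**Lemma 9.** *Under this strategy, $L(t_1)=o(n)$ w.h.p.*

*Proof.* Let $a_t(s)=\mu\{x\in W:R_t(x)\ge s\}$. A point $x\in W$ is kept only if its rival lies in $W$ and has at least the same value of $R_t$. So, given the past, the point kept in round $t+1$ has density at most $2a_t(R_t(x))$ at $x\in W$.

Let $\tau$ be the first $t$ such that $a_t(s)>\beta e^{-s^p}$ for some integer $s\ge1$. If there is no such $t\le t_1$, let $\tau=t_1$. For $t<\tau$ the density is at most
$$2\beta\exp(-R_t(x)^p). \tag{3.2}$$

Fix $x\in W$ and $s\ge1$. If $R_\tau(x)\ge s$, there is a path $y_{-k},\dots,y_l$ of span at least $s$, with $y_0=x$ and $k+l\ge1$, whose other vertices belong to $F_\tau$. Fix $k,l$ and the rounds in which these vertices arrive. Given $k$ and $l$, there are at most $t_1^{k+l}$ choices of rounds. Define $D_i$ as in Lemma 8, with $z_i=\operatorname{ht}(y_i)$.

If $y_i$ arrives in round $t+1$, the subpath defining $D_i$ lies in $F_t+y_i$. Thus $R_t(y_i)\ge\lfloor D_i\rfloor$, and $D_i$ does not depend on later points. Integrating out the points with (3.2), latest first, bounds the probability of such a path by
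$$(2\beta)^{k+l}\int\exp\Big(-\sum_{i\ne0}\lfloor D_i\rfloor^p\Big)\prod_{i\ne0}d\mu(y_i).$$
The integral is over all paths of span at least $s$ with $y_0=x$. By Lemma 8 and (3.1), it is at most $e^{-\alpha s^p}(C_2/n)^{k+l}$. Therefore
$$\mathbb E\,a_\tau(s)\le\beta e^{-\alpha s^p}\sum_{j\ge1}(j+1)(2C_2\beta\lambda)^j=o(\beta)\,e^{-\alpha s^p},$$
uniformly in $s$. Since $\alpha>1$, Markov's inequality summed over $s$ shows that w.h.p. no bound is violated at time $\tau$. In that case $\tau=t_1$.

For $t<\tau$, the probability of keeping a point of $W$ with $R_t\ge H$ is at most $a_t(H)^2\le n^{-4}$. So w.h.p. $F_{t_1}$ has no path of span at least $H$.

A path passing from below to above one of the intervals $a+jM+[0,3H]$ would contain such a path. Hence every component of $G_{t_1}$ lies in one of the bands $\{jM\le\operatorname{ht}\le(j+3)M\}$.

There are $O(n)$ nonempty bands, each of measure at most $3Mr=3r^{\kappa/2}$. Recall that $r\ge n^{-1/2}$. By the Chernoff bound, w.h.p. each band receives at most $12r^{\kappa/4}n=o(n)$ of the $2t_1$ offered points. ∎

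### 3.2. Proof of part (i) of Theorem 1

It remains to show that the giant forms quickly once the player stops resisting.

**Lemma 10.** *With probability at least $1-40r$, the graph on $25n\ln(1/r)$ independent uniform points has a component whose footprint has measure greater than $1-r$.*

*Proof.* Let $\rho=r/d$. By (2.1) and concavity of the sine, $1/(5n)\le V(r-\rho)\le1/(2n)$ for large $n$.

For a component $C$, let $I(C)$ be the union of the caps of radius $r-\rho$ around its points. Then $B(C)$ is the $\rho$-neighbourhood of $I(C)$. Call $B(C)\setminus I(C)$ the *shell* of $C$.

Suppose that $\mu(B(C))\le1-r$, and write $\mu(I(C))=V(\theta)$. Then $r-\rho\le\theta$. By isoperimetry, $V(\theta+\rho)\le1-r\le1-V(r)$, so $\theta+\rho\le\pi-r$. The shell has measure at least $V(\theta+\rho)-V(\theta)$, which we bound in two ways.

* Since $V'$ is symmetric and unimodal, it is at least $V(r)-V(r-\rho)\ge1/(2n)$.
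* By Lemma 7 and $d\le r^{-2}$, it is at least $\frac12\rho\,rV(\theta)\ge\frac12r^4\mu(I(C))$.

Add the points one at a time. At time $t$, let $k_t$ be the number of components, and let $Y_t$ be the complement of $\bigcup_CI(C)$. Then $\mathbb E\mu(Y_t)\le e^{-t/5n}$. Let $E_t$ be the event that every component has footprint of measure at most $1-r$. On $E_t$, averaging the two bounds shows that the shells have total measure at least
$$\frac{k_t+nr^4}{4n}-\mu(Y_t).$$

A new point at $x$ changes $k_t$ by one minus the number of footprints containing $x$. This is at most $1_{Y_t}(x)$ minus the number of shells containing $x$. Since $E_{t+1}\subseteq E_t$, the numbers $z_t=\mathbb E[(k_t+nr^4)1_{E_t}]$ satisfy
$$z_{t+1}\le\Big(1-\frac1{4n}\Big)z_t+2e^{-t/5n},\qquad z_0\le n .$$
By induction, $z_t\le40ne^{-t/5n}$. Hence $\mathbb P(E_t)\le40r^{-4}e^{-t/5n}$, as required. ∎

The player follows the barrier strategy until round $t_1$, and afterwards always keeps the first point offered. Let $t_2=t_1+25n\ln(1/r)=(1+o(1))t_1$. Lemma 9 gives $L(t_1)=o(n)$.

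By Lemma 10, w.h.p. the new points alone contain a component with footprint of measure greater than $1-r$. This footprint is independent of the first $2t_1$ offered points. So w.h.p. it contains all but $o(t_1)$ of them, and $L(t_2)=(1-o(1))t_2$. ∎

## 4. Upper bound proofs

### 4.1. Preliminaries

Here the space and the strategy are arbitrary. Fix $T\ge1$ and put $\Lambda=3m^2T^2$. For a vertex set $S$, let $f_S=\sum_{x\in S}1_{B(x)}$. Note that $\mu(B(S))\le|S|/n$.

Let $f(y)$ count the points offered in the first $Tn$ rounds that are adjacent to $y$. Let $\mathcal G$ be the event that $\|f\|_2^2\le\Lambda$.

**Lemma 11.** *The event $\mathcal G$ holds w.h.p. On $\mathcal G$, every vertex set $S$ of $G_{Tn}$ and every $g:\Omega\to[0,1]$ satisfy $\langle u_S,g\rangle\ge\langle f_S,g\rangle^2/\Lambda$. In particular, $\mu(B(S))\ge(b|S|/n)^2/\Lambda$.*

*Proof.* Each $f(y)$ is binomial with mean at most $mT$, so $\mathbb E\|f\|_2^2\le2m^2T^2$. Deleting an offered point $y$ lowers $\|f\|_2^2$ by at most $2\int_{B(y)}f$. By Cauchy–Schwarz, the square of this has expectation $O(n^{-2})$. The Efron–Stein inequality then gives $\operatorname{Var}\|f\|_2^2=O(1/n)$, so $\mathcal G$ holds w.h.p. Finally,
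$$\langle f_S,g\rangle=\langle f_S,u_Sg\rangle\le\|f\|_2\langle u_S,g\rangle^{1/2}. \qquad ∎$$

**Lemma 12.** *Fix $s,k>0$ and let $\tau\le Tn$. Take a family of components of $G_\tau$, determined by the first $\tau$ rounds, each of order at most $k$, with $Z$ vertices in total. Then w.h.p. at least $e^{-4msk}Z-o(n)$ of these vertices lie in components that are unchanged in $G_{\tau+2sn}$.*

*Proof.* Condition on the first $\tau$ rounds. Count the vertices in those components of the family whose footprints avoid the next $2msn$ offered points. The mean is at least $(1-k/n)^{2msn}Z\ge e^{-4msk}Z$.

Moving one offered point from $y$ to $y'$ changes the count by at most $k(f_{G_\tau}(y)+f_{G_\tau}(y'))$. By Efron–Stein, the conditional variance is $O(n\|f_{G_\tau}\|_2^2)$, which has expectation $O(n)$. Apply Chebyshev's inequality. ∎

For fixed $s$, only boundedly many multiples of $sn$ lie below $Tn$. So Lemma 12 holds for all of them at once.

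Applying it to the components of order less than $K$ gives the following. For any $K,\delta$ and every sufficiently small fixed $s$, w.h.p., for each such multiple $\tau$:

> **(4.1)** At most $\delta n$ vertices lie in a component of order at least $K$ in $G_{\tau+2sn}$ but not in such a component of $G_\tau$.

Indeed, there are at most $2sn+4msKTn+o(n)$ such vertices.

**Lemma 13.** *Condition on the first $\tau$ rounds, where $\tau+sn\le Tn$. Let $U,U'$ be vertex sets of $G_\tau$, let $0<a\le1$, and put $a^*=s^2(a/2)^{2m+2}/(4\Lambda)$.*

*(i) If $\langle u_U,u_{U'}\rangle\ge a$, then with probability at least $1-e^{-a^msn}$, a point kept in the next $sn$ rounds is adjacent to both $U$ and $U'$.*

*(ii) Suppose that $g:\Omega\to[0,1]$ and $\langle u_U,Ag\rangle\ge a$. Let $U^+$ consist of $U$ and its neighbours kept in the next $sn$ rounds. With probability at least $1-e^{-(a/2)^msn/8}$, either $\mathcal G$ fails or $\langle u_{U^+},g\rangle\ge a^*$.*

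*(iii) Suppose that $\langle u_U,Au_{U'}\rangle\ge a$ and $\tau+2sn\le Tn$. With probability at least $1-2e^{-(a^*)^msn/8}$, either $\mathcal G$ fails or a path joins $U$ to $U'$ in $G_{\tau+2sn}$.*

*Proof.* In any round, the player is forced to play in a set $X$ with probability $\mu(X)^m$. This gives (i).

For (ii), the set $X=\{x\in B(U):Ag(x)\ge a/2\}$ has measure at least $a/2$. Each point kept in $X$ contributes at least $a/(2n)$ to $\langle f_{U^+},g\rangle$. By Lemma 6, this inner product is at least $s(a/2)^{m+1}/2$ with the stated probability. Now use Lemma 11.

For (iii), apply (ii) with $g=u_{U'}$ and then (i), noting that $a^*\le a/2$. ∎

### 4.2. Proof of Theorem 5

For $t\ge sn$, let $\tau_s(t)$ be the multiple of $sn$ in $(t-2sn,\,t-sn]$.

**Lemma 14.** *For all $\varepsilon,\eta\in(0,1)$ there are a finite set $\Sigma\subset(0,\varepsilon/8]$ and a constant $K$ such that w.h.p. the following holds. For every $t\in[\varepsilon n,Tn]$ there is $s\in\Sigma$ such that all but $\varepsilon n$ of the vertices in components of $G_t$ of order at least $K$ belong to components of $G_{\tau_s(t)}$ of order at least $1/(\eta s)$.*

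*Proof.* Let $\gamma=\varepsilon/(16mT)$ and $q=e^{-4m/\eta}$. Choose $\Sigma$ with $|\Sigma|>8T/(q\varepsilon)$ so that the intervals
$$J_s=[\gamma/s,\ 1/(\eta s)),\qquad s\in\Sigma,$$
are disjoint. Take $K>\max_{s\in\Sigma}\gamma/s$. For each $s\in\Sigma$ and each multiple of $sn$, apply Lemma 12 to the components with order in $J_s$, and to those of order less than $\gamma/s$.

Fix $t$. Suppose that for every $s\in\Sigma$, at least $\varepsilon n/4$ vertices of $G_{\tau_s(t)}$ lie in components with order in $J_s$. Then, for every $s$, at least $q\varepsilon n/8$ vertices of $G_t$ do so too. This would give $G_t$ more than $Tn$ vertices. Hence for some $s$ there are fewer than $\varepsilon n/4$ such vertices.

For this $s$, consider a vertex that lies in a component of order at least $K$ in $G_t$, but not in one of order at least $1/(\eta s)$ in $G_{\tau_s(t)}$. There are three possibilities.

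* It arrived after round $\tau_s(t)$. There are at most $2sn\le\varepsilon n/4$ such vertices.
* Its component had order in $J_s$. There are fewer than $\varepsilon n/4$ such vertices.
* Its component had order less than $\gamma/s$ and has since changed. There are at most $4m\gamma Tn+o(n)\le\varepsilon n/2$ such vertices. ∎

We prove Theorem 5 by induction on $h$, for all $\varepsilon\in(0,1)$ simultaneously. Choose $\eta$ with $T\eta\ln3\le(\varepsilon/4)^m/16$. Take $\Sigma$ and $K$ from Lemma 14, applied with $\varepsilon/2$ and $\eta$.

Fix $s\in\Sigma$ and a multiple $\tau\le(T-s)n$ of $sn$. The graph $G_\tau$ has at most $T\eta sn$ components of order at least $1/(\eta s)$. So there are at most $3^{T\eta sn}$ pairs $(U,U')$ of disjoint unions of such components.

To each pair with $\langle u_U,A^hu_{U'}\rangle\ge\varepsilon/2$, apply Lemma 13 with $a=\varepsilon/2$. Use part (i) if $h=0$, and part (ii) with $g=A^{h-1}u_{U'}$ if $h\ge1$. Each failure probability is at most $e^{-(\varepsilon/4)^msn/8}$. By the choice of $\eta$, w.h.p. the conclusions hold for all $s,\tau,U,U'$.

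Now suppose that $t,S,S'$ violate the theorem. Then $t>\varepsilon n$. Take $s$ from Lemma 14 and put $\tau=\tau_s(t)$. Let $U$ and $U'$ be the unions of the components of $G_\tau$ of order at least $1/(\eta s)$ inside $S$ and $S'$, respectively. Since $A$ is symmetric and $A1\le1$,
$$\langle u_U,A^hu_{U'}\rangle\ge\langle u_S,A^hu_{S'}\rangle-\frac{|S\setminus U|+|S'\setminus U'|}n\ge\frac\varepsilon2 .$$

If $h=0$, then $U$ and $U'$ have a common neighbour by round $\tau+sn\le t$. This is impossible, because $S$ and $S'$ are disjoint unions of components of $G_t$.

If $h\ge1$, then $U^+\subseteq S$, again because $S$ is a union of components. Hence
$$\langle u_S,A^{h-1}u_{S'}\rangle\ge\langle u_{U^+},A^{h-1}u_{U'}\rangle\ge\varepsilon',$$
where $\varepsilon'>0$ is the least value of $a^*$ over $s\in\Sigma$. Enlarge $K$ so that the induction hypothesis holds for $h-1$ and $\varepsilon'/2$. This gives a contradiction. ∎

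### 4.3. A criterion for tameness

Consider the following two properties, each required for every $m$ and every strategy.

* **(U)** For all $T,\delta$ there is $K$ such that w.h.p. $N_{\ge K}(t)\le L(t)+\delta n$ for all $t\le Tn$.
* **(C)** For every $\delta$ there is $T$ such that w.h.p. some component of $G_{Tn}$ has footprint of measure at least $1-\delta$.

**Lemma 15.** *Properties (U) and (C) imply tameness.*

*Proof.* Take $T$ and a component as in (C). In each later round, with probability at least $1-m\delta$, all offered points lie in its footprint. By the Chernoff bound, w.h.p. $L(t)\ge(1-2m\delta)(t-Tn)$ for all $t\ge2Tn$. Since $\delta$ is arbitrary, (a) follows.

Property (a), with $\delta/2$ in place of $\delta$, implies (b) and (c) for all $t$ beyond a constant multiple of $n$. For smaller $t$, (U) gives (b). For (c), take $s$ as in (4.1) and suppose that $t\le t'\le t+sn$. Then
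$$L(t')\le K+N_{\ge K}(t')\le K+N_{\ge K}(t)+\delta n\le L(t)+3\delta n .$$
Rescaling $\delta$ completes the proof. ∎

To verify (U), we use the fact that any collection of components can be split into two classes whose total orders differ by at most the largest order. Thus:

> **(4.2)** If $N_{\ge K}(t)>L(t)+\delta n$, there are disjoint unions $S,S'$ of components of order at least $K$ with $|S|,|S'|\ge\delta n/2$.

To verify (C), we use the next lemma.

**Lemma 16.** *For every $\varepsilon\in(0,1)$ and every sufficiently large fixed $T$, w.h.p. there are disjoint sets $Z_C\subseteq B(C)$, indexed by the components of $G_{Tn}$, with*
$$\sum_C\mu(Z_C)\ge1-\varepsilon\qquad\text{and}\qquad\sum_CQ(Z_C,Z_C^c)\le5\varepsilon .$$

*Proof.* Let $Y_t$ be the complement of the footprint of $G_t$. While $\mu(Y_t)>\varepsilon$, the function $A1_{Y_t}$ has integral at least $b\varepsilon$. So it is at least $b\varepsilon/2$ on a set of measure at least $b\varepsilon/2$. A point kept in that set lowers $\mu(Y_t)$ by at least $b\varepsilon/(2n)$. By Lemma 6, w.h.p. $\mu(Y_{T_1n})\le\varepsilon$, where $T_1=4(2/(b\varepsilon))^{m+1}$.

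Let $T\ge3T_1$. Apply Lemma 13(iii), with $\tau=T_1n$, $s=T/3$ and $a=\varepsilon$, to all pairs of disjoint vertex sets of $G_{T_1n}$. There are at most $3^{T_1n}$ pairs, and $a^*$ does not depend on $T$. So for large $T$, w.h.p. every pair with $\langle u_U,Au_{U'}\rangle\ge\varepsilon$ is joined in $G_{Tn}$.

Partition the complement of $Y_{T_1n}$ into sets $Z_C\subseteq B(C\cap G_{T_1n})$. Colour the components red or blue at random. For every colouring, the $Q$-value between the union of the red sets and the union of the blue sets is less than $\varepsilon$. Taking expectations gives $\sum_{C\ne C'}Q(Z_C,Z_{C'})\le4\varepsilon$. The set $Y_{T_1n}$ contributes at most a further $\varepsilon$. ∎

### 4.4. Proofs of Theorem 3 and Corollary 4

**Lemma 17.** *Suppose that $Q(Z,Z^c)\ge\phi$ whenever $\delta\le\mu(Z)\le1-\delta/2$, where $0<\phi\le1$. Put $\ell=\lceil2/\phi\rceil$. For any $X,Y$ of measure at least $\delta$, there is $h\le\ell$ with*
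$$\langle1_X,A^h1_Y\rangle\ge\tfrac12\delta(\phi/4)^\ell .$$

*Proof.* Let $Y_0=Y$ and $Y_{i+1}=Y_i\cup\{A1_{Y_i}\ge\phi/2\}$. While $\mu(Y_i)\le1-\delta/2$, we have $\phi\le\mu(Y_{i+1}\setminus Y_i)+\phi/2$. Hence $\mu(Y_\ell)>1-\delta/2$.

By induction, $(I+A)^\ell1_Y\ge(\phi/2)^\ell1_{Y_\ell}$. Integrate over $X$ and expand $(I+A)^\ell$ into $2^\ell$ terms. ∎

*Proof of Theorem 3.* Sets $S,S'$ as in (4.2) have footprints of measure at least $(b\delta/2)^2/\Lambda$, by Lemma 11. Lemma 17 gives constants $\ell$ and $c>0$, independent of $K$, such that $\langle u_S,A^hu_{S'}\rangle\ge c$ for some $h\le\ell$. For large $K$ this contradicts Theorem 5. Thus (U) holds.

For (C), let $\delta<1/4$, and take $\phi$ from the definition of having no bottleneck. Apply Lemma 16 with $\varepsilon<\min(\delta,\phi/5)$. Then no union of the sets $Z_C$ has measure in $[\delta,1-\delta]$. Adding these sets one at a time shows that one of them has measure greater than $1-2\delta$. Now apply Lemma 15. ∎

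*Proof of Corollary 4.* Let $\Omega=E(\Gamma)$ with the uniform measure, and call two edges adjacent if they intersect. This is a space with $n=|E(\Gamma)|/(2\Delta(\Gamma))=\Theta(v)$.

We check that it has no bottleneck. Let $X\subseteq E(\Gamma)$, and let $U$ be the set of vertices at which most edges belong to $X$. Let $k$ count the incidences $(w,e)$ for which $e$ is in the minority at $w$. There are at least $kD/2$ adjacent pairs between $X$ and $X^c$, so $Q(X,X^c)=\Omega(k/(Dv))$.

Suppose that $\mu(X)$ is bounded away from $0$ and $1$, and that $k=o(Dv)$. Then all but $o(Dv)$ edges of $X$ lie inside $U$, and all but $o(Dv)$ edges of $X^c$ lie inside $U^c$. So $U$ and $U^c$ both have linear size and are joined by $o(Dv)$ edges, contrary to the hypothesis.

Thus (U) holds, with the order of a component measured by the number of rounds played in it. A component with $j\ge2$ vertices of $\Gamma$ has received at least $j-1\ge j/2$ rounds. This proves the first assertion. The second follows, since each round adds at most $2K$ vertices to the components of order at least $K$. ∎

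### 4.5. Proof of part (ii) of Theorem 1

We return to the sphere and assume that $d\to\infty$. Put
$$\omega=d\cos^2r,\qquad K^*=e^{\omega/64}.$$
Since $\sqrt d\,x^{(1)}$ is asymptotically normal and $V(r)\to0$, we have $\omega\to\infty$. Also $1/n\le\sin^dr\le e^{-\omega/2}$, so $K^*\le n^{1/32}$. Call a component *huge* if its order is at least $K^*$.

**Lemma 18.** *(i) For all $x,y$ and $h\in\{1,2\}$, we have $n\langle1_{B(x)},A^h1_{B(y)}\rangle\le2/(K^*)^2$.*

*(ii) If $r\sqrt d\to\infty$, then for each fixed $\delta>0$ we have $Q(X,Y)\ge(K^*)^{-o(1)}$, uniformly over sets $X,Y$ of measure at least $\delta$.*

*Proof.* (i) For $h=1$, the left side is the average of $n\mu(B(z)\cap B(y))$ over $z\in B(x)$. By (2.1), the fraction of these $z$ within distance $r/2$ of $y$ is at most $V(r/2)/V(r)\le2^{-d/2}$.

For any other $z$ we have $|y+z|\le2\cos(r/4)$. So $B(z)\cap B(y)$ lies in a cap of radius $r'$, where $\cos r'=\cos r/\cos(r/4)$. Now
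$$\sin^2r'=\sin^2r-\cos^2r\tan^2(r/4)\le\big(1-\tfrac1{16}\cos^2r\big)\sin^2r .$$
Hence $nV(r')\le e^{-\omega/32}$, by (2.1). This proves the case $h=1$. The case $h=2$ follows because $A1_{B(y)}$ is an average of indicators of caps of radius $r$.

(ii) By (2.2), there is $\rho=O(1/\sqrt d)$ such that the $\rho$-neighbourhood of any set of measure $\delta/2$ has measure at least $1-\delta/2$. Note that $\rho=o(\sin r)$ and $\rho=o(\cos r)$.

Let $X^*$ be the set of $z$ such that $X$ fills at least a $\delta/2$ fraction of the cap of radius $r-\rho$ around $z$. Averaging over $z$ gives $\mu(X^*)\ge\delta/2$. If $y$ is within distance $\rho$ of $X^*$, then $B(y)$ contains such a cap. These points $y$ cover at least measure $\delta/2$ of $Y$. Therefore, by (2.1),
$$Q(X,Y)\ge\frac{\delta^2}4\,\frac{V(r-\rho)}{V(r)}\ge\frac{\delta^2}8(1-2\rho\cot r)^d\ge\frac{\delta^2}8\,e^{-O(\sqrt d\cot r)} .$$
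Finally, $\sqrt d\cot r=\omega/(\sqrt d\sin r\cos r)=o(\omega)$. ∎

Part (i) shows that for any sets $Z_C\subseteq B(C)$ and $h\in\{1,2\}$, at any time $t\le Tn$,
$$\sum_{C\text{ not huge}}\langle1_{Z_C},A^h1_{Z_C}\rangle\le\sum_{C\text{ not huge}}\frac{2|C|^2}{n(K^*)^2}\le\frac{2T}{K^*}=o(1). \tag{4.3}$$

**Lemma 19.** *Suppose that $d\to\infty$, and fix $\delta>0$. The following hold under every strategy.*

*(i) For every $T$ there is $K$ such that w.h.p. $N_{\ge K}(t)\le N_{\ge K^*}(t)+\delta n$ for all $t\le Tn$.*

*(ii) For every sufficiently large fixed $T$, w.h.p. the huge components of $G_{Tn}$ together have footprint of measure at least $1-\delta$.*

*Proof.* (i) Let $S$ be the union of the components with order in $[K,K^*)$, and suppose that $|S|>\delta n$. By Lemma 11, $\mu(B(S))\ge c:=\delta^2/\Lambda$. Hence
$$\langle u_S,A^2u_S\rangle=\|Au_S\|_2^2\ge c^2 .$$
Partition $B(S)$ into sets $Z_C\subseteq B(C)$. By (4.3), pairs of distinct components contribute at least $c^2-o(1)$ to this inner product. A random two-colouring therefore gives a split $S=S_1\cup S_2$ into unions of components with $\langle u_{S_1},A^2u_{S_2}\rangle>c^2/5$. For large $K$ this contradicts Theorem 5.

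(ii) Apply Lemma 16 with $\varepsilon=\delta/7$. On the sphere $A1=1$, so $\mu(Z_C)=Q(Z_C,Z_C^c)+Q(Z_C,Z_C)$. By (4.3), the components that are not huge account for measure at most $5\varepsilon+o(1)$. The huge ones account for at least $1-6\varepsilon-o(1)$. ∎

Now suppose that $d\ge(2+\varepsilon)\ln n/\ln\ln n$. Then
$$r\sqrt d\ge(\ln n)^{-1/(2+\varepsilon)}\sqrt{\ln n/\ln\ln n}\to\infty .$$

To prove (U), take $K$ from Lemma 19(i), and then $s\le\delta$ from (4.1), both with $\delta/8$ in place of $\delta$. Fix a multiple $\tau\le(T-s)n$ of $sn$. There are at most $3^{Tn/K^*}$ pairs $(U,U')$ of disjoint unions of huge components of $G_\tau$.

If $|U|,|U'|\ge\delta n/4$, Lemmas 11 and 18(ii) give $\langle u_U,Au_{U'}\rangle\ge(K^*)^{-o(1)}$. Apply Lemma 13(iii) with $s/2$. The failure probability is at most $\exp(-n(K^*)^{-o(1)})$. So w.h.p. every such pair is joined by round $\tau+sn$, for every $\tau$.

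If $S,S'$ are as in (4.2), then by the choice of $K$ and $s$ they contain such a pair for $\tau=\tau_s(t)$. Thus they are joined in $G_t$, a contradiction. This proves (U).

By (U), the huge components of $G_{Tn}$ other than the largest contain at most $\delta n$ vertices. Their footprint therefore has measure at most $\delta$. With Lemma 19(ii), this gives (C), and Lemma 15 completes the proof. ∎

## 5. Proof of Theorem 2

We need a conductance estimate. The argument, which combines overlap of neighbourhoods with isoperimetry, is the standard one for ball walks [15].

**Lemma 20.** *Suppose that $d\to\infty$ and $r\to0$. For each fixed $\delta>0$, we have $Q(X,X^c)=\Omega(r)$ uniformly over sets with $\delta\le\mu(X)\le1-\delta$.*

*Proof.* Let $\rho=r/(100\sqrt d)$, and let $y=x\cos\psi+e\sin\psi$, where $e\perp x$ is a unit vector and $0<\psi\le\rho$. Let $\mathcal H$ be the hemisphere of points closer to $x$ than to $y$. Reflection in its boundary gives
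$$\mu(B(x)\setminus B(y))=\mu(B(x)\cap\mathcal H)-\mu(B(x)\setminus\mathcal H).$$

The point $x\cos\theta+u\sin\theta$ lies in $\mathcal H$ exactly when $(u\cdot e)\tan\theta<\tan(\psi/2)$. By symmetry of $u$,
$$n\mu(B(x)\setminus B(y))\le\mathbb P(\theta<r/2)+\mathbb P(|u\cdot e|<2\rho/r)\le2^{-d/2}+0.04\le\tfrac14 .$$
Hence $g=A1_X$ varies by at most $1/4$ over distance $\rho$.

Put $q=Q(X,X^c)$, so that $\|g-1_X\|_1=2q$. We may assume that $q\le\delta/8$. Then $Y=\{g\ge1/2\}$ has measure between $\delta/2$ and $1-\delta/2$. By (2.2), $\mu(Y_\rho\setminus Y)=\Omega(\rho\sqrt d)=\Omega(r)$. On this set $1/4\le g<1/2$, so $|g-1_X|\ge1/4$. Thus $q=\Omega(r)$. ∎

Take $T_0$ from Lemma 19(ii), and let $T=T_0/\delta$. The player follows the barrier strategy for $Tn$ rounds, and afterwards keeps the first point offered. Since $Tn\le t_1$ for large $n$, Lemma 9 gives $L(Tn)=o(n)$.

In each round after $T_0n$, both offered points are adjacent to huge components with probability at least $1-2\delta$. So w.h.p.
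$$N_{\ge K^*}(Tn)\ge(1-4\delta)Tn. \tag{5.1}$$

Condition on the first $Tn$ rounds and assume $\mathcal G$. Let $U,U'$ be disjoint unions of huge components, each with at least $\delta n$ vertices. By Lemmas 11, 17 and 20, there is $h=O(1/r)$ with
$$a:=\langle u_U,A^hu_{U'}\rangle\ge\exp\big(-O(r^{-1}\ln(1/r))\big).$$

Suppose that $h\ge1$. Put $g=A^{h-1}u_{U'}$ and $s=r^2$, and consider the next $sn$ points. Among the first $i$ of them, take those adjacent to $U$, and let $w_i$ be the indicator of their footprint. The quantity $n\langle w_{i+1}-w_i,g\rangle$ lies in $[0,1]$ and has conditional mean
$$\langle u_U,A((1-w_i)g)\rangle\ge a-\langle w_i,g\rangle .$$
By Lemma 6, stopped if $\langle w_i,g\rangle$ reaches $a/2$, we get $\langle u_{U^+},g\rangle\ge sa/4$ with probability at least $1-e^{-san/16}$. So in $sn$ rounds we pass from $(U,h,a)$ to $(U^+,h-1,sa/4)$.

Repeat this until $h=0$. In $sn$ further rounds, a point falls in both footprints, except with probability $e^{-asn}$ for the final value of $a$. The whole procedure takes $O(rn)=o(n)$ rounds.

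Every value of $sa$ that occurs is at least $\exp(-O(r^{-1}\ln(1/r)))$. This is $(K^*)^{-o(1)}$, because $1/r\le(\ln n)^{1/(1+\varepsilon)}$, while $\ln K^*\sim d/64$. A union bound over the at most $3^{Tn/K^*}$ pairs shows that w.h.p. all of them are joined within $o(n)$ rounds.

By the splitting argument of (4.2), one component then contains all but $2\delta n$ of the vertices counted in (5.1). Rescaling $\delta$ finishes the proof. ∎

## 6. Concluding remarks

The behaviour of the process on the sphere is governed by $r\sqrt d$. The proof of tameness needs only $r\sqrt d\to\infty$. Near the critical dimension, the barrier works once $r\sqrt d$ is smaller than a fixed negative power of $\ln n$. We have not determined what happens in between.

**Question 21.** *Can two choices produce an explosion whenever $r\sqrt d\to0$?*

*Explosions at bounded degree.* For $d<(1+\varepsilon)\ln n/\ln\ln n$, the explosion we construct takes place at diverging average degree. We expect Theorem 2 to hold for all $d\ge2$ below the critical dimension, but we have not proved this.

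*The value of $K$.* Each induction step in Theorem 5 moves to a much finer scale, so the resulting $K$ grows like a tower in $h$. On the complete graph a doubly exponential bound suffices [20].

**Question 22.** *Is a tower-type bound necessary on general expanders?*

*Natural rules in low dimension.* Our explosive strategy uses the coordinates of the offered points. Theorem 5 shows that, under any rule, distinct large components can be separated only by sparse cuts. Whether the product rule builds such cuts on a lattice remains open.
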